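\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1. }}{\hfill$\Box$\medskip}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\one}{\mathbf{1}}

\title{Four-Vertex Patterns Are Easier in Company}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a fixed set $S$ of patterns, Subset Pattern Detection asks whether an $n$-vertex graph contains a member of $S$ as an induced subgraph. Dalirrooyfard and Vassilevska Williams [FOCS'22] solved several pairs of four-vertex patterns in $O(n^2)$ or $O(n^{7/3})$ time, and asked for a general framework.

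We classify every set of four-vertex patterns, except for the four-cycle on its own and its complement on its own. If all members of $S$ contain a triangle, or all contain three independent vertices, the problem is known to be triangle-hard. We solve each of the other $2015$ sets in randomized $\Ot(n^2)$ time, without fast matrix multiplication.

Our main tool is a structure theorem. For fixed $t$, the adjacency matrix of a graph with no induced $C_4$ and no induced star $K_{1,t}$ has a linear circuit of size $\Ot(n)$, which can be built in $\Ot(n^2)$ time. This gives near-quadratic matrix multiplication and all-pairs shortest paths for these graphs. It also gives near-quadratic detection of an induced $C_4$ in all $K_{1,t}$-free hosts. We do not improve the running time for induced $C_4$ in unrestricted hosts.
\end{abstract}

\section{Introduction}

Many graph classes are defined by a short list of forbidden induced subgraphs. Recognizing such a class is the same as \emph{$S$-detection} for a fixed set $S$ of patterns: decide whether a host graph $G$ on $n$ vertices has an induced copy of some member of $S$.

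The smallest patterns for which the problem is not fully understood have four vertices. Taken one at a time, all of them except the clique $K_4$ and the independent set $I_4$ can be detected in $\Ot(n^\omega)$ time \cite{VWWY}, where $\omega$ is the matrix multiplication exponent. (The bound $\omega\le 9/4$ was recently announced \cite{OpenAI}.) The path $P_4$ takes linear time \cite{CPS}. A pattern that contains a triangle or three independent vertices is at least as hard as triangle detection \cite{DVV}, and a truly subcubic combinatorial algorithm for triangles would give one for Boolean matrix multiplication \cite{VW}. This leaves the four-cycle $C_4$ and its complement $2K_2$. Abboud, Akmal and Fischer \cite{AAF} gave a combinatorial $O(n^{2.84})$ time algorithm for $C_4$, and they consider it likely that $\Ot(n^2)$ time is possible.

A set of patterns can be much easier than its members. For example, every graph on at least $18$ vertices contains $K_4$ or $I_4$. Dalirrooyfard and Vassilevska Williams \cite{DV} studied this effect under the names Paired and Subset Pattern Detection. They showed that a set whose members all contain a $k$-clique is at least as hard as $k$-clique. For four-vertex patterns, they solved every pair in $\Ot(n^\omega)$ time and every pair $\{H,\bar H\}$ in $O(n^2)$ time. For $H$ containing a triangle, they solved $\{C_4,H\}$ in $O(n^2)$ or $O(n^{7/3})$ time. These faster algorithms are designed pair by pair, and \cite{DV} asks for a general method. We address the following question.

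\begin{center}
{\em Which sets of four-vertex patterns can be detected in near-quadratic time?}
\end{center}

There are two reasons to ask it.
\begin{itemize}
\item Near-quadratic time is near-linear in the size of the adjacency matrix. The answer thus tells us which of these classes can be recognized about as fast as a dense input can be read.
\item A fast algorithm for $\{C_4,H\}$ shows that hard instances for $C_4$ must contain $H$. This narrows the search for both algorithms and lower bounds for $C_4$ itself.
\end{itemize}

\section{Our results}

We make three contributions.
\begin{enumerate}
\item We show that, apart from the sets $\{C_4\}$ and $\{2K_2\}$, the hardness condition of \cite{DV} is the only obstacle to a near-quadratic algorithm.
\item We determine for which sets $S$ of four-vertex patterns the adjacency matrix of an $S$-free graph is easy to square. This is the common source of our algorithms.
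\item We construct near-linear circuits for the adjacency matrices of graphs without induced four-cycles and large induced stars.
\end{enumerate}
The two excluded sets are a real gap. We do not obtain a near-quadratic algorithm for $C_4$ alone in arbitrary graphs, which is the main open question in this area.

\paragraph{The classification.}
The eleven graphs on four vertices are $P_4$ and the members of three disjoint groups:
\[
\cT=\{K_4,\text{diamond},\text{paw},\text{co-claw}\},\quad
\cI=\{I_4,\text{co-diamond},\text{co-paw},\text{claw}\},\quad
\cC=\{C_4,2K_2\}.
\]
The diamond is $K_4$ minus an edge, the paw is a triangle with a pendant edge, the claw is $K_{1,3}$, and ``co-'' denotes the complement. The group $\cT$ consists of the patterns with a triangle, and $\cI$ of those with three independent vertices.

\begin{theorem}[Classification]\label{thm:main}
Let $S$ be a nonempty set of four-vertex graphs other than $\{C_4\}$ and $\{2K_2\}$.
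\begin{enumerate}
\item If $S\subseteq\cT$ or $S\subseteq\cI$, then $S$-detection is at least as hard as triangle detection.
\item Otherwise, $S$-detection can be solved with high probability in $\Ot(n^2)$ time, without fast matrix multiplication.
\end{enumerate}
\end{theorem}

The first part is due to \cite{DV} and covers $30$ sets. The second part is our result and covers the other $2015$. Table~\ref{tab} compares it with \cite{DV}.

\begin{table}[h]
\centering
\caption{Sets of four-vertex patterns. Complementing all patterns in a set gives the same bounds.}
\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Set of patterns & Bound in \cite{DV} & This paper\\
\hline\hline
$\{H,\bar H\}$, $\{C_4,\text{paw}\}$, $\{C_4,\text{co-claw}\}$ & $O(n^2)$ & \\
\hline
$\{C_4,\text{diamond}\}$ (also in \cite{EHSS}), $\{C_4,K_4\}$ & $O(n^{7/3})$ & $\Ot(n^2)$\\
\hline
$\{C_4,H\}$ with $H\in\cI$ & $\Ot(n^\omega)$ & $\Ot(n^2)$\\
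\hline
other pairs inside neither $\cT$ nor $\cI$ & $\Ot(n^\omega)$ & $\Ot(n^2)$\\
\hline
larger sets inside neither $\cT$ nor $\cI$ & & $\Ot(n^2)$\\
\hline
\end{tabular}
\end{table}

\paragraph{Squaring the adjacency matrix.}
Call a set $S$ of four-vertex graphs \emph{mixed} if it is contained in none of $\cT$, $\cI$ and $\cC$. Every set in the second part of Theorem~\ref{thm:main} is mixed, except for $\cC$ itself.

\begin{theorem}[Squaring]\label{thm:square}
If $S$ is mixed, then the square of the adjacency matrix of an $S$-free graph can be computed with high probability in $\Ot(n^2)$ time. So can the number of induced copies of each four-vertex pattern. If $S$ is not mixed, then squaring for $S$-free graphs is at least as hard as multiplying two arbitrary $0/1$ matrices.
\end{theorem}

\paragraph{Graphs without four-cycles and stars.}
The most demanding pairs are $\{C_4,\text{claw}\}$ and $\{C_4,I_4\}$. We handle them with a theorem that holds for stars of every size. A \emph{linear circuit} for a matrix $M$ is a sequence of additions and subtractions that computes $Mx$ from the entries of $x$. Its size is the number of operations.

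\begin{theorem}[Near-linear circuits]\label{thm:circuit}
Fix $t\ge2$ and let $c=\binom t2$. If $G$ has no induced $C_4$ and no induced $K_{1,t}$, then its adjacency matrix has a linear circuit of size $O(n\log^c n)$. Such a circuit can be built in expected time $O(n^2\log^c n)$.
\end{theorem}

In particular, this adjacency matrix can be multiplied by any $n\times n$ matrix in $\Ot(n^2)$ operations. We also obtain the following.

\begin{corollary}\label{cor:apsp}
For fixed $t$, all-pairs shortest paths in unweighted $\{C_4,K_{1,t}\}$-free graphs can be computed in expected $\Ot(n^2)$ time.
\end{corollary}

\begin{corollary}\label{cor:c4}
Fix $t\ge 2$. An induced $C_4$ can be detected with high probability in $\Ot(n^2)$ time in every host that satisfies at least one of the following conditions: it has no induced $K_{1,t}$; it has no induced copy of $K_{t+2}$ minus an edge; it has maximum degree at most $t\sqrt n$.
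\end{corollary}

\subsection{Related work}

Kloks, Kratsch and M\"uller \cite{KKM} showed that the square of the adjacency matrix, together with the count of one four-vertex pattern, determines the counts of all the others. Vassilevska Williams, Wang, Williams and Yu \cite{VWWY} combined such identities with random sampling to detect patterns. Section~\ref{sec:detect} follows these two papers. Our contribution is to supply the square in near-quadratic time.

Agrawal and Komarath \cite{AK} recently showed how to list the induced three-vertex paths of a graph in time linear in the input and output. We use their algorithm as a subroutine. With \cite{VWWY}, it already suffices for $\{C_4,\text{diamond}\}$, for $\{C_4,K_4\}$, and for the last two conditions of Corollary~\ref{cor:c4}. It does not suffice for $\{C_4,\text{claw}\}$: replacing the vertices of a five-cycle by large cliques gives a graph that avoids both patterns, and it and its complement both have $\Theta(n^3)$ such paths.

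Two facts about $C_4$-free graphs that we use are known. The covering by cliques in Lemma~\ref{lem:cover} goes back to Wagon \cite{Wagon}; see also \cite{GHS}. Its local search version, and the nested neighborhoods of Lemma~\ref{lem:nested}, are central to \cite{AAF}. The method of representing a set by its first element in a random order is that of Cohen \cite{Cohen}.

Matrices of VC-dimension $d$ admit matrix-vector products in $\Ot(n^{2-1/d})$ time after preprocessing \cite{ABM}, and this is nearly optimal under the Online Matrix-Vector conjecture \cite{AASW}. Linear time is possible for graph classes of linear neighborhood complexity \cite{BDPST}. Theorem~\ref{thm:circuit} does not follow from these results. To see this, take a clique on $[s]^d$ and $d$ further cliques of size $s$, with no edges between the further cliques. Join the $j$th vertex of the $i$th further clique to all points whose $i$th coordinate is at least $j$. This graph is $\{C_4,K_{1,d+2}\}$-free, yet its vertices have $s^d$ different neighborhoods in a set of $ds$ vertices.

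Finally, \cite{DV} proved a quadratic lower bound for induced $C_4$ on graphs of maximum degree $O(\sqrt n)$, assuming the hyperclique hypothesis. That hypothesis has since been refuted \cite{ALPPW,CIMY,Fischer}. Our results do not use it.

\subsection{Organization of the paper}

Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:circuits} proves Theorem~\ref{thm:circuit} and Corollary~\ref{cor:apsp}. Section~\ref{sec:subset} proves the remaining results.

We use the word RAM with $O(\log n)$-bit words, and graphs are given by their adjacency matrices. The notation $\Ot$ hides polylogarithmic factors, and hidden constants may depend on $t$. ``With high probability'' means with probability at least $1-n^{-\gamma}$, for any fixed $\gamma$ of our choice.

A graph is \emph{$S$-free} if it has no induced copy of a member of $S$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $\alpha(G)$ for the independence number. The \emph{trace} of $v$ on a set $X$ is $N[v]\cap X$. A \emph{wedge} is an induced path on three vertices. The adjacency matrix of $G$ is $A$, and $B$ is $A$ plus the identity matrix. We write $B[Y,X]$ for the submatrix with rows $Y$ and columns $X$, padded with zeros when it appears in a sum. We often use that two nonadjacent vertices of a $C_4$-free graph have a clique as their common neighborhood.

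\section{Technical Overview}\label{sec:overview}

\paragraph{From recognition to a promise problem.}
It is enough to compute $A^2$ quickly under the promise that $G$ is $S$-free. A claimed square is easy to verify. If the computation runs too long or gives a wrong answer, then the promise is false and $G$ contains a pattern. If it succeeds, counting identities decide whether $G$ contains one.

\paragraph{Two ways to square.}
A graph with $O(n^2)$ wedges can be squared by listing them. A $\{C_4,K_{1,4}\}$-free graph can be squared with the circuit of Theorem~\ref{thm:circuit}. We show that these two methods cover every mixed set, once we allow complements, disjoint unions and joins.

\paragraph{Building the circuit.}
In a $\{C_4,K_{1,t}\}$-free graph, every neighborhood is a union of $c$ cliques. Between two cliques, the matrix $B$ has the shape of a staircase, so it can be applied with prefix sums. The difficulty is that different vertices use different cliques, and these cliques can have total size $\Theta(n^2)$. We need to share the work among them.

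We order the vertices at random and name each maximal clique by its first vertex. Cliques with the same name $r$ are merged into a set $X_r\subseteq N[r]$, which is again a union of $c$ cliques. The key step is that \emph{each vertex lies in only $O(\log n)$ of the sets $X_r$}. The reason is that the maximal cliques through a vertex are assembled from prefixes of only $c^2$ fixed sequences, and the prefixes of one sequence have few distinct minima. Each neighborhood is now covered by $c$ shared sets, and inclusion--exclusion makes the cover exact.

To find the cliques we must test many sets for being cliques, which is too slow by brute force. One matrix-vector product performs such a test. We therefore recurse on two halves of the graph and use their circuits for the tests.

\section{Near-linear circuits}\label{sec:circuits}

Throughout this section, $G=(V,E)$ is $\{C_4,K_{1,t}\}$-free, $n=|V|\ge2$ and $c=\binom t2$. Note that $\alpha(G[N[v]])<t$ for every vertex $v$.

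\subsection{Cliques and their traces}

\begin{lemma}\label{lem:nested}
Let $P$ and $Q$ be cliques in a $C_4$-free graph, not necessarily disjoint. The traces $N[p]\cap Q$ for $p\in P$ form a chain under inclusion. Moreover, $B[P,Q]$ has a linear circuit of size $O(|P|+|Q|)$, which can be built in $O(|P|\,|Q|)$ time.
\end{lemma}
\begin{proof}
Suppose that $p,p'\in P$ have incomparable traces. Choose $q,q'\in Q$ with $q\in N[p]\setminus N[p']$ and $q'\in N[p']\setminus N[p]$. Both $p$ and $p'$ lie in $N[p]\cap N[p']$, so the four vertices are distinct. Then $p,q,q',p'$ is an induced $C_4$, a contradiction.

Sort the vertices of $Q$ in decreasing order of the number of traces that contain them. Every trace is then a prefix of this order. The circuit computes all prefix sums and returns the appropriate one for each $p$.
\end{proof}

In the next lemma, a \emph{product} is a multiplication of $B[Z,Z]$ by a $0/1$ vector. For a set $Q\subseteq Z$, one product finds all $z\in Z$ with $Q\subseteq N[z]$. In particular, it tests whether $Q$ is a clique.

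\begin{lemma}\label{lem:cover}
Let $Z\subseteq V$ satisfy $\alpha(G[Z])<t$. Using $O(1)$ products and $O(|Z|)$ further time, we can find
\begin{enumerate}
\item a partition of $Z$ into at most $c$ cliques, and
\item at most $c$ maximal cliques of $G[Z]$ whose union is $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain an independent set $J\subseteq Z$, initially empty. If some $z\in Z$ has $N[z]\cap J=\emptyset$, we add it to $J$. Otherwise, for each $u\in J$ we test whether
\[
P_u=\{z\in Z: N[z]\cap J=\{u\}\}
\]
is a clique. If it is not, the test reveals a vertex $z\in P_u$ with a non-neighbor in $P_u$, and scanning its row finds such a non-neighbor $z'$. Neither vertex is $u$. We replace $u$ by $z$ and $z'$, which keeps $J$ independent. Each step enlarges $J$, so the process stops after at most $t-1$ steps.

At the end, every $P_u$ is a clique. Every remaining vertex of $Z$ is a common neighbor of two vertices of $J$, and we assign it to one such pair. The vertices assigned to a pair form a clique, since $G$ is $C_4$-free. This gives a partition into at most $(t-1)+\binom{t-1}{2}=c$ cliques $C_1,C_2,\ldots$.

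To extend $C_i$ to a maximal clique, start with $Q=C_i$. For $j=1,2,\ldots$, add to $Q$ all $z\in C_j$ with $Q\subseteq N[z]$. Each step uses one product and leaves $Q$ a clique. A vertex that is not added at its step has a non-neighbor in $Q$, so the final clique is maximal.
\end{proof}

\subsection{Maximal cliques have few minima}

Fix a set $U\subseteq V$.

\begin{definition}
A nonempty set $Q\subseteq U$ is a \emph{local clique} if it is a maximal clique of $G[N[x]\cap U]$ for some $x\in V$. Given a linear order on $U$ and a vertex $y\in U$, let
\[
R(y)=\{\min Q : Q \text{ is a local clique containing } y\}.
\]
\end{definition}

\begin{lemma}\label{lem:minima}
Let $\lambda=\lceil\log_2(2c^2n(n+1))\rceil$, and order $U$ uniformly at random. With probability at least $1/2$, we have $|R(y)|\le c^2\lambda$ for all $y\in U$.
\end{lemma}
\begin{proof}
Fix $y\in U$ and a partition of $N[y]$ into cliques $C_1,\ldots,C_c$, some possibly empty. We choose it independently of the order. By Lemma~\ref{lem:nested}, each of the $c^2$ families
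\[
\mathcal L_{ij}=\{N[u]\cap C_j\cap U : u\in C_i\}
\]
is a chain.

Let $Q\ni y$ be a maximal clique of $G[N[x]\cap U]$. We claim that for each $j$, the set $Q\cap C_j$ belongs to $\mathcal L_{ij}$ for some $i$. The set $Q^+=Q\cup\{x\}$ is a clique inside $N[y]$. By Lemma~\ref{lem:nested}, the traces of its vertices on $C_j\cap U$ form a chain. Let $T$ be the smallest trace, attained by $u\in Q^+$. Then
\[
T=N[u]\cap C_j\cap U=C_j\cap U\cap\bigcap_{v\in Q^+}N[v].
\]
Clearly $Q\cap C_j\subseteq T$. Conversely, $Q\cup T$ is a clique inside $N[x]\cap U$, so $T\subseteq Q$ by maximality. Hence $Q\cap C_j=T$. Since $u$ lies in some $C_i$, the claim follows.

Now $\min Q=\min(Q\cap C_j)$ for some $j$. So every vertex of $R(y)$ is the minimum of a member of one of the chains $\mathcal L_{ij}$.

The members of one chain are prefixes of a fixed sequence $z_1,\ldots,z_\ell$ with $\ell\le n$. A vertex $z_h$ can be the minimum of a prefix only if it precedes $z_1,\ldots,z_{h-1}$ in the random order. These events are independent, and the $h$th has probability $1/h$. If $\rho$ counts those that occur, then
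\[
\mathbb E[2^\rho]=\prod_{h=1}^{\ell}\Big(1+\frac1h\Big)=\ell+1\le n+1.
\]
By Markov's inequality, $\Pr[\rho\ge\lambda]\le 1/(2c^2n)$. A union bound over the at most $c^2n$ chains completes the proof.
\end{proof}

\subsection{The construction}

\begin{lemma}\label{lem:extend}
Given a linear circuit of size $s$ for $B[U,U]$, we can build one of size $O(n\log^c n)$ for $B[V,U]$, in expected time $O(ns+n^2\log^c n)$.
\end{lemma}

The size of the new circuit does not depend on $s$. The old circuit is used only to find cliques.

\begin{proof}
The construction has four steps.

\paragraph{Step 1: local cliques.}
For each $x\in V$, apply Lemma~\ref{lem:cover} to $Z=N[x]\cap U$, using the given circuit for the products. We obtain a family $\mathcal Q_x$ of at most $c$ local cliques whose union is $N[x]\cap U$. This takes $O(n(n+s))$ time in total.

\paragraph{Step 2: shared sets.}
Order $U$ at random. For $r\in U$, let $X_r$ be the union of all cliques in $\bigcup_x\mathcal Q_x$ whose minimum is $r$. Then $X_r\subseteq N[r]$, and $y\in X_r$ implies $r\in R(y)$. We compute these sets in $O(n^2)$ time. If some vertex lies in more than $\kappa=c^2\lambda$ of them, we draw a new order and repeat. By Lemma~\ref{lem:minima}, the expected number of trials is at most two.

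\paragraph{Step 3: inclusion--exclusion.}
For $x\in V$, let $I(x)=\{\min Q:Q\in\mathcal Q_x\}$. Then
\[
|I(x)|\le c,\qquad I(x)\subseteq N[x],\qquad N[x]\cap U\subseteq\bigcup_{r\in I(x)}X_r.
\]
Call a nonempty set $I$ \emph{active} if $I\subseteq I(x)$ for some $x$. For active $I$, define
\[
X_I=\bigcap_{r\in I}X_r,\qquad Y_I=\{x\in V: I\subseteq I(x)\}.
\]
Inclusion--exclusion gives
\[
\one_{N[x]\cap U}=\sum_{\emptyset\ne I\subseteq I(x)}(-1)^{|I|+1}\,\one_{N[x]\cap X_I}.
\]
Collecting these identities over all rows $x$, we obtain
\begin{equation}\label{eq:ie}
B[V,U]=\sum_{I\text{ active}}(-1)^{|I|+1}\,B[Y_I,X_I].
\end{equation}
Each $x$ lies in fewer than $2^c$ of the sets $Y_I$. Each $y$ lies in at most $(\kappa+1)^c$ of the sets $X_I$, because $|I|\le c$ and $y$ lies in at most $\kappa$ of the sets $X_r$. Therefore
\begin{equation}\label{eq:size}
\sum_{I\text{ active}}\big(|X_I|+|Y_I|\big)=O(n\log^c n).
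\end{equation}
There are at most $2^cn$ active sets, and we compute $X_I$ and $Y_I$ in $O(n)$ time for each.

\paragraph{Step 4: staircases.}
Let $I$ be active and $r\in I$. Both $X_I$ and $Y_I$ lie in $N[r]$, so Lemma~\ref{lem:cover} partitions each into at most $c$ cliques. Here we compute the products by brute force. The matrix $B[Y_I,X_I]$ splits into at most $c^2$ blocks between cliques, and Lemma~\ref{lem:nested} gives a circuit for each block. Together these have size $O(|X_I|+|Y_I|)$. The time spent on $I$ is
\[
O\big((|X_I|+|Y_I|)^2\big)\le O\big(n(|X_I|+|Y_I|)\big).
\]
Finally, we add the outputs with the signs in \eqref{eq:ie}. The size and time bounds follow from \eqref{eq:size}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:circuit}}
We build a circuit for $B$ recursively. A single vertex is trivial. Otherwise, split $V$ into two halves $U_1$ and $U_2$. Both induce $\{C_4,K_{1,t}\}$-free graphs, so the recursion gives circuits of size $O(n\log^c n)$ for $B[U_1,U_1]$ and $B[U_2,U_2]$. Lemma~\ref{lem:extend} gives new circuits for $B[V,U_1]$ and $B[V,U_2]$. We add their outputs and discard the old circuits. The size is $O(n\log^c n)$, and the expected time satisfies
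\[
T(n)\le T(\lfloor n/2\rfloor)+T(\lceil n/2\rceil)+O(n^2\log^c n).
\]
Hence $T(n)=O(n^2\log^c n)$. Subtracting the input vector from the output gives a circuit for $A$.
\end{proofof}

Every intermediate value in these circuits is a signed sum of polynomially many input entries. So on inputs of $O(\log n)$ bits, each operation takes constant time.

\begin{proofof}{Corollary~\ref{cor:apsp}}
Consider the blocks $B[P,Q]$ built in Step 4 at the top level of the recursion, for both halves. Every ordered pair of adjacent vertices appears as an entry $1$ in one of them. We build a weighted digraph on $V$ and some new nodes.

For each block, let $q_1,\ldots,q_\ell$ be the order of $Q$ from Lemma~\ref{lem:nested}. Add nodes $a_1,\ldots,a_\ell$, with arcs $a_h\to q_h$ and $a_h\to a_{h-1}$ of weight $0$. If $p\in P$ has trace $\{q_1,\ldots,q_h\}$ with $h\ge1$, add an arc $p\to a_h$ of weight $1$. The vertices reachable from $p$ with weight at most $1$ are exactly those of $N[p]$, so distances between vertices of $V$ are preserved. By \eqref{eq:size} the digraph has $\Ot(n)$ arcs, and we run Dijkstra's algorithm from every vertex.
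\end{proofof}

\section{Subset Pattern Detection}\label{sec:subset}

\subsection{The structure of $S$-free graphs}

\begin{definition}
An $n$-vertex graph is \emph{tame} if it has at most $\beta n^2$ wedges or is $\{C_4,K_{1,4}\}$-free. Here $\beta$ is a sufficiently large absolute constant.
\end{definition}

If every two nonadjacent vertices have $O(1)$ common neighbors, then the graph has $O(n^2)$ wedges. This holds in particular for graphs of bounded degree. The wedges of $\bar G$ correspond to the pairs consisting of a vertex $v$ and an edge of $G-N[v]$.

We use two classical results. Seinsche \cite{Seinsche} proved that a $P_4$-free graph on at least two vertices is disconnected or has a disconnected complement. Olariu \cite{Olariu} proved that a connected paw-free graph is triangle-free or complete multipartite.

\begin{lemma}\label{lem:tame}
Let $S$ be mixed, and let $G$ be an $S$-free graph on $n\ge2$ vertices such that $G$ and $\bar G$ are both connected. Then $G$ or $\bar G$ is tame.
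\end{lemma}
\begin{proof}
By Seinsche's theorem, $P_4\notin S$. So $S$ contains patterns $F$ and $F'$ from two different groups. Complementation exchanges $\cT$ and $\cI$ and preserves $\cC$, so we may assume that $F\in\cT$ and $F'\in\cI\cup\cC$.

A connected complete multipartite graph on at least two vertices has a disconnected complement. By Olariu's theorem, $F=\text{paw}$ therefore implies that $G$ is triangle-free. Likewise, $F'=\text{co-paw}$ implies $\alpha(G)\le2$.

\paragraph{Case 1: $G$ has no $K_4$.} This covers $F=K_4$ and $F=\text{paw}$.
\begin{itemize}
\item If $F'\in\{I_4,\text{claw},\text{co-paw}\}$, then no neighborhood contains a triangle or four independent vertices. By Ramsey's theorem, $G$ has bounded degree.
\item If $F'=C_4$, then the common neighbors of two nonadjacent vertices form a clique, so there are at most three.
\item If $F'=\text{co-diamond}$, then the common non-neighbors of the ends of an edge form a clique. So two nonadjacent vertices of $\bar G$ have at most three common neighbors.
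\item If $F'=2K_2$, then $\bar G$ is $C_4$-free and $\alpha(\bar G)\le3$. So $\bar G$ is $\{C_4,K_{1,4}\}$-free.
\end{itemize}

\paragraph{Case 2: $F$ is the diamond and $G$ contains $K_4$.}
The common neighbors of two nonadjacent vertices form an independent set. If $F'\in\{I_4,\text{claw},\text{co-paw},C_4\}$, this set has at most three vertices and we are done.

For the other two patterns, take a maximal clique $K$ with $|K|\ge4$. A vertex outside $K$ has a non-neighbor in $K$. It therefore has at most one neighbor in $K$, since two would give a diamond. So for any two vertices outside $K$, some edge of $K$ has both ends nonadjacent to both of them.
\begin{itemize}
\item If $F'=\text{co-diamond}$, then $V\setminus K$ is a clique. Hence $\alpha(G)\le2$, and two nonadjacent vertices have at most two common neighbors.
\item If $F'=2K_2$, then $V\setminus K$ is independent, and its vertices have degree at most one. Two nonadjacent vertices then have at most one common neighbor.
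\end{itemize}

\paragraph{Case 3: $F$ is the co-claw.}
Now $\bar G$ is claw-free. If $F'\in\{I_4,\text{co-diamond},\text{co-paw}\}$, then Case 1 or Case 2 applies to $\bar G$. If $F'=2K_2$, then $\bar G$ is $\{C_4,\text{claw}\}$-free, and hence tame. It remains to consider $F'=\text{claw}$ and $F'=C_4$.

If $G$ has no clique on seven vertices, the first two arguments of Case 1 apply with larger constants. Otherwise, let $K$ be a \emph{maximum} clique, so $|K|\ge7$. Call the vertices of $V\setminus K$ \emph{outer}, and for an outer vertex $z$ let $M(z)=K\setminus N(z)$. Since $K$ is maximum and there is no co-claw,
\[
1\le|M(z)|\le2.
\]

Suppose that $F'=\text{claw}$. For each vertex $v$, at most two vertices of $K$ lie outside $N(v)$. So any three vertices have a common neighbor in $K$, which forces $\alpha(G)\le2$. The non-neighbors of a vertex then form a clique, and this clique has at most two vertices because there is no co-claw. Thus $\bar G$ has maximum degree at most two.

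Suppose that $F'=C_4$. We record three facts.
\begin{enumerate}
\item[(a)] If two outer vertices $z,z'$ are adjacent, then $M(z)$ and $M(z')$ are comparable, by Lemma~\ref{lem:nested}.
\item[(b)] The larger of these two sets has size two. Otherwise $(K\setminus M(z))\cup\{z,z'\}$ would be a clique larger than $K$.
\item[(c)] Every $k\in K$ lies in $M(z)$ for some outer $z$, since $\bar G$ is connected.
\end{enumerate}
Let $uw$ be an edge between outer vertices, with $M(u)\subseteq M(w)$ and $|M(w)|=2$. Take any $k\in K\setminus M(w)$ and any outer $z$ with $k\in M(z)$. The vertices $u,w,k$ form a triangle, and $z$ is not one of them. Since $z$ is not adjacent to $k$, it is adjacent to $u$ or $w$. It is not adjacent to $w$, because (a) would give $M(z)\subseteq M(w)$. Using (a) for $u$ and $z$, we conclude that
\begin{equation}\label{eq:center}
z\in N(u),\qquad |M(u)|=1,\qquad M(z)=M(u)\cup\{k\}.
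\end{equation}
Call such a vertex $u$ a \emph{center}. Every edge between outer vertices is incident with a center.

We claim that there is at most one center. Suppose that $u\ne u'$ are centers, arising from edges $uw$ and $u'w'$. Choose distinct $k,k'\in K\setminus(M(w)\cup M(w'))$. By (c), there are outer vertices $z,z'$ with $k\in M(z)$ and $k'\in M(z')$. By \eqref{eq:center}, both are adjacent to $u$ and to $u'$, and $M(u)=M(u')=\{k_0\}$ for some $k_0$. By (b), $u$ and $u'$ are nonadjacent. The sets $M(z)=\{k_0,k\}$ and $M(z')=\{k_0,k'\}$ are incomparable, so $z$ and $z'$ are distinct and nonadjacent by (a). Then $u,z,u',z'$ is an induced $C_4$, which proves the claim.

The outer vertices therefore span at most $n$ edges. For every vertex $v$, the graph $G-N[v]$ consists of outer vertices and at most two vertices of $K$, so it has at most $3n$ edges. Hence $\bar G$ has at most $3n^2$ wedges.
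\end{proof}

\subsection{Algorithms}\label{sec:detect}

Agrawal and Komarath \cite[Theorem 1]{AK} list all wedges of a connected graph with $m$ edges and $p$ wedges in deterministic time $O(m+p)$. Their algorithm lists the symmetric difference of $N[u]$ and $N[v]$ for each edge $uv$, using a string index to skip the common elements. We apply it to each component.

\begin{lemma}\label{lem:wedges}
If $G$ has $p$ wedges, then $A^2$ can be computed in $O(n^2+p)$ time.
\end{lemma}
\begin{proof}
The diagonal entries of $A^2$ are the degrees. For distinct nonadjacent $u,v$, the entry $(A^2)_{uv}$ is the number of wedges with ends $u$ and $v$. For adjacent $u,v$, it is $\deg(u)-1$ minus the number of wedges with middle vertex $u$ and an end $v$. One pass over the list of wedges gives all these numbers.
\end{proof}

\begin{lemma}\label{lem:tryit}
There is an $\Ot(n^2)$ time algorithm that, given any graph $G$, returns a matrix or reports failure, and has the following properties with high probability. If it returns a matrix, that matrix is $A^2$. If $G$ is $S$-free for some mixed $S$, it does not report failure.
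\end{lemma}
\begin{proof}
Recursively split the vertex set into the components of the graph or of its complement, until neither split is possible. Call the final sets \emph{pieces}. This tree of sets is the top part of the modular decomposition, which can be computed in linear time \cite{MS}.

Write $A=A_0+A_1$, where $A_1$ is block diagonal and contains the edges inside pieces. For a set $X$, let $J_X$ be the all-ones matrix on $X\times X$. Then $A_0$ is the sum of
\[
J_X-\sum_{Y\text{ child of }X}J_Y
\]
over the sets $X$ that were split along their complement. The tree has $O(n)$ nodes, so one upward and one downward pass multiply $A_0$ by a vector in $O(n)$ time. Since
\[
A^2=A_0A+(A_0A_1)^{\top}+A_1^2,
\]
it remains to square each piece with at least two vertices.

The adjacency matrix of the complement is $J_V$ minus the identity minus $A$. So the square for a graph can be obtained in quadratic time from the square for its complement. On each piece, and on its complement, we try two methods:
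\begin{itemize}
\item the algorithm of Lemma~\ref{lem:wedges}, and
\item the construction of Theorem~\ref{thm:circuit} with $t=4$, followed by applying the circuit to each column.
\end{itemize}
We stop a method if it meets an inconsistency, or if it exceeds twice its (expected) time bound for tame inputs of the corresponding kind. We repeat the second method $O(\log n)$ times. Each candidate square is checked with $O(\log n)$ rounds of Freivalds' test \cite{Freivalds}, which compares both sides on a random $0/1$ vector. A wrong candidate passes one round with probability at most $1/2$. We report failure if some piece has no accepted candidate.

The pieces are disjoint, so the total time is $\Ot(n^2)$. With high probability no wrong candidate is accepted. If $G$ is $S$-free for a mixed $S$, then by Lemma~\ref{lem:tame} each piece or its complement is tame. One of the methods then succeeds on it with high probability.
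\end{proof}

Let $\#H$ be the number of vertex sets that induce $H$ in $G$, let $\aut(H)$ be the number of automorphisms of $H$, and let $e(H)$ be its number of edges. The next two lemmas are from \cite{KKM} and \cite{VWWY}. We include their short proofs.

\begin{lemma}\label{lem:identity}
Given $A^2$, we can compute in $O(n^2)$ time, for each four-vertex graph $H$, an integer $q_H$ with
\[
\aut(H)\cdot\#H=q_H+(-1)^{e(H)}\cdot24\cdot\#K_4.
\]
\end{lemma}
\begin{proof}
For a graph $F$ on $\{1,2,3,4\}$, let $\inj(F)$ count the injective homomorphisms from $F$ to $G$. Let $\ind(F)=\aut(F)\cdot\#F$ count those that also preserve non-edges. Then $\inj(F)=\sum_{F'\supseteq F}\ind(F')$, and M\"obius inversion gives
\[
\ind(H)=\sum_{F\supseteq H}(-1)^{e(F)-e(H)}\inj(F).
\]
The term for $F=K_4$ is $(-1)^{e(H)}\cdot 24\cdot\#K_4$. It suffices to compute $\inj(F)$ for each $F\ne K_4$.

We may assume that $3$ and $4$ are nonadjacent in $F$. Once $1$ and $2$ are mapped to $u$ and $v$, the images of $3$ and $4$ can be chosen independently. Each has $n$, $\deg(u)$, $\deg(v)$ or $(A^2)_{uv}$ choices, depending on its neighbors in $F$. So we can count all homomorphisms from $F$ in $O(n^2)$ time. The non-injective ones correspond to injective homomorphisms from quotients of $F$ on at most three vertices. These are counted from $n$, the degrees, and $\sum_{u,v}A_{uv}(A^2)_{uv}$.
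\end{proof}

\begin{lemma}\label{lem:sample}
Let $H$ be a four-vertex graph other than $K_4$ and $I_4$. There is a prime $p$ such that $\#H\bmod p$ can be computed from $A^2$ in $O(n^2)$ time. If $G$ contains $H$, then in the subgraph induced by a uniformly random vertex set, the number of copies of $H$ is nonzero modulo $p$ with probability at least $1/16$.
\end{lemma}
\begin{proof}
The number $\aut(H)$ is a proper divisor of $24$. Let $p$ be a prime dividing $24/\aut(H)$. By Lemma~\ref{lem:identity}, $\#H\equiv q_H/\aut(H)\pmod p$.

Let $x_v\in\{0,1\}$ indicate whether $v$ is kept. The number of surviving copies is $\sum_W\prod_{v\in W}x_v$, where $W$ ranges over the sets that induce $H$. This is a nonzero multilinear polynomial of degree four over $\mathbb F_p$. Fix arbitrary values for all variables outside one set $W$. The monomial of $W$ keeps coefficient $1$, so one of the $16$ assignments to $W$ gives a nonzero value.
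\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}, part 2}
The set $S=\cC$ is solved in $O(n^2)$ time in \cite{DV}; see also \cite{MP}. For $S=\{K_4,I_4\}$, the answer is yes whenever $n\ge18$, by Ramsey's theorem. In every other case $S$ is mixed and has a member $H_0\notin\{K_4,I_4\}$.

Run the algorithm of Lemma~\ref{lem:tryit} on $G$ and on $O(\log n)$ independent random induced subgraphs, choosing the number of repetitions in each run so that its error probability is polynomially small in $n$. Answer yes if a run reports failure, or if the residue from Lemma~\ref{lem:sample} for $H_0$ is nonzero in one of the subgraphs. Otherwise, substitute $\#H_0=0$ into Lemma~\ref{lem:identity} for $G$. This determines $\#K_4$, and then $\#H$ for every $H$. Answer yes if and only if $\#H>0$ for some $H\in S$.

The time is $\Ot(n^2)$, and the following statements hold with high probability. If $G$ is $S$-free, then so are its induced subgraphs. No run fails, all residues vanish and the counts are correct, so we answer no. If $G$ contains $H_0$, then some run fails or some residue is nonzero, so we answer yes. If $G$ avoids $H_0$ but contains another member of $S$, then either a run fails or the counts are correct. In both cases we answer yes.
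\end{proofof}

A copy can also be found within the same time bound. Split the vertices into five nearly equal parts, find four parts whose union contains a copy, and recurse on that union.

\begin{proofof}{Corollary~\ref{cor:c4}}
Apply Lemma~\ref{lem:sample} with $H=C_4$ to $O(\log n)$ random induced subgraphs. Try to square each one by Lemma~\ref{lem:wedges} and by Theorem~\ref{thm:circuit}, with time limits and verification as in Lemma~\ref{lem:tryit}. Answer yes if both methods fail on some subgraph, or if some residue is nonzero.

It suffices to check that one method succeeds whenever the host is $C_4$-free. Under the first condition, Theorem~\ref{thm:circuit} applies. Under the second, the common neighbors of two nonadjacent vertices form a clique with fewer than $t$ vertices, so there are $O(n^2)$ wedges. Under the third, there are at most $\sum_v\deg(v)^2\le t^2n^2$ wedges.
\end{proofof}

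\subsection{The hard cases}

Part 1 of Theorem~\ref{thm:main} is a special case of a theorem in \cite{DV}. For four-vertex patterns it has a direct proof.

\begin{proofof}{Theorem~\ref{thm:main}, part 1}
By complementation, assume that $S\subseteq\cT$. Triangle detection reduces to the tripartite case with a constant-factor increase in size, so let $G$ have independent parts $V_1,V_2,V_3$.

If $S=\{K_4\}$, add a vertex adjacent to all others. The new graph contains $K_4$ exactly when $G$ has a triangle. Otherwise, choose $H\in S\setminus\{K_4\}$. If $H$ is the co-claw, add an isolated vertex. If $H$ is the paw, add a vertex adjacent to exactly $V_1$. If $H$ is the diamond, give each vertex of $V_1$ a nonadjacent copy with the same neighbors.

If $G$ is triangle-free, then so is the new graph, which is therefore $S$-free. If $G$ has a triangle, then that triangle and one new vertex induce $H$.
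\end{proofof}

\begin{proofof}{Theorem~\ref{thm:square}}
For mixed $S$, Lemma~\ref{lem:tryit} computes $A^2$. The count of any member of $S$ is zero, so Lemma~\ref{lem:identity} gives all the other counts.

Now let $P$ and $Q$ be $n\times n$ matrices with entries in $\{0,1\}$. Form a graph on three sets $X,Y,Z$ of size $n$, whose edges are given by $P$ between $X$ and $Y$ and by $Q$ between $Y$ and $Z$. The $X\times Z$ block of $A^2$ is $PQ$. This graph is bipartite, so it is $\cT$-free. Its complement is $\cI$-free, and squaring the complement is an equivalent task. Turning $Y$ into a clique does not change the block, and it gives a split graph, which is $\cC$-free. So the lower bound holds for every set that is not mixed.
\end{proofof}

\section*{Open Problems}

The main remaining question is whether an induced $C_4$ can be detected in $\Ot(n^2)$ time in every graph. Squaring alone cannot achieve this unless $\omega=2$, because split graphs are $C_4$-free. By Corollary~\ref{cor:c4}, a superquadratic lower bound would need hosts that contain both large induced stars and large cliques with one missing edge. A natural next case is that of hosts excluding a fixed complete split graph, that is, a clique completely joined to an independent set.

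It would also be interesting to make the algorithms deterministic, and to classify the same sets of patterns in terms of the number of edges of the host. Finally, we do not know whether the circuits of Theorem~\ref{thm:circuit} can have size $t^{O(1)}\,n\log^{O(1)}n$, with absolute constants in the exponents.

\end{document}
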